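# Critical couplings and lifetimes of impurities injected into a double-well trapped Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the dynamical response diagram of impurities quenched into a one-dimensional Bose gas in a double-well, which was previously obtained from simulations with twenty bosons. We start from the many-body Hamiltonian with contact interactions and treat the whole weakly interacting Thomas-Fermi limit. We prove that the impurity is bound to one well beyond a critical attraction and totally reflected beyond a critical repulsion, and we give both couplings in closed form. In either regime the confinement lasts for a time that is exponentially long in the ratio of cloud radius to healing length, with an explicit exponent. Neither threshold, nor the exponent of the bound state, can be improved within this limit. The reflection threshold is independent of the number of impurities and of the number of wells. A golden-rule calculation supplies a third critical coupling, which separates dissipative oscillations from pinning.

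## I. Introduction

Impurities in ultracold gases allow one to follow the motion of a single particle through a quantum medium with tunable interactions [2]. Experiments have resolved impurity oscillations in one-dimensional Bose gases [3] and, more recently, the transport and slowing of injected atoms [4,5].

The trapping geometry strongly affects this motion. Reflection and capture by a harmonically trapped condensate were found in mean-field simulations [6]. Correlated simulations revealed dissipative oscillations [7] and trap-dependent collisions of two impurities [8]. Such results are commonly interpreted with an effective potential, the sum of the impurity trap and a term set by the density of the medium. Its local-density form suggests trapping at the edge of the cloud for strong repulsion [9,10]. Edge localization has been confirmed numerically for ground states in a box, where the underlying product ansatz was also shown to predict spurious self-localization [11]. Rigorous work has derived effective polaron Hamiltonians for regular interaction potentials in mean-field limits, either for the spectrum [12] or for times of order one [13].

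For a medium in a double-well, Theel, Keiler, Mistakidis and Schmelcher [1] identified five response regimes. With increasing impurity-medium coupling these are a steady bound state, tunneling, dissipative oscillation, pinning and total reflection. Their classification rests on simulations of twenty bosons and one or two impurities over finite times, and their effective potential takes the simulated density as input. It is thus open where the boundaries lie for general parameters, whether they become sharp in a large medium, and how long the bound and reflected states survive.

Here we answer these questions analytically. Our main result is a confinement theorem for the exact many-body evolution, together with a converse. It yields the boundaries of the bound state and total reflection regimes and an exponential lower bound on their lifetimes. It uses no product ansatz, truncated basis or Bogoliubov approximation. Only the subdivision of the remaining interval into dissipative oscillation and pinning relies on the golden rule, and we do not claim that part as a theorem.

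Section II introduces the model, and Sec. III the inequality that controls the impurity-medium coupling. Section IV classifies the response of one impurity and Sec. V treats several. We conclude in Sec. VI. The proofs are given in Appendices A–D and the phonon emission rate in Appendix E.

## II. Setup and quench protocol

We consider the model of Ref. [1]. The medium consists of $N$ bosons of mass $m_B$ with contact coupling $g_{BB}>0$. Its potential $V_B$ is a harmonic trap of frequency $\omega_B$ plus a barrier. There are $N_I$ mutually non-interacting impurities of mass $m_I$ in a harmonic trap of frequency $\omega_I$, with contact coupling $g_{BI}$ to the medium.

The Thomas-Fermi chemical potential $\mu$ is fixed by $\int(\mu-V_B)_+dx=Ng_{BB}$, where $z_+=\max(z,0)$. We measure energies in $\mu$, lengths in $R=\sqrt{2\mu/m_B\omega_B^2}$ and times in $\sqrt2/\omega_B$. The dimensionless parameters are

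$$
\varepsilon=\frac{\hbar\omega_B}{\sqrt2\,\mu},\qquad \beta=\frac{g_{BI}}{g_{BB}},\qquad M=\frac{m_I}{m_B},\qquad K=\frac{m_I\omega_I^2}{m_B\omega_B^2}.
$$

Here $\varepsilon$ is the ratio of the healing length to $R$. The potential of the medium becomes $U(x)=x^2+G(x)$. Unless stated otherwise, the barrier $G$ is any bounded continuous function. We set $\lambda=\int(1-U)_+dx$ and $\rho_{\rm TF}=(1-U)_+/\lambda$. The Schrödinger equation reads $i\varepsilon\partial_t\Psi=H\Psi$, with

$$
H_B=\sum_{j=1}^N\Big[\frac{p_j^2}{2}+U(x_j)\Big]+\frac{\lambda}{N}\sum_{i<j}\delta(x_i-x_j),
$$

$$
H=H_B-E_B+\sum_{a=1}^{N_I}\Big[\frac{P_a^2}{2M}+KX_a^2+\frac{\beta\lambda}{N}\hat n(X_a)\Big].\tag{1}
$$

The momenta are $-i\varepsilon$ times the derivatives, $\hat n(y)=\sum_j\delta(x_j-y)$, and $E_B$ is the exact ground-state energy of $H_B$.

The system is prepared in the ground state $\Psi_0$ of $H_*$, which is Eq. (1) with $KX_a^2$ replaced by $K(X_a+x_0)^2$. At $t=0$ the displacement $x_0$ is set to zero.

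All limits, and the symbol $o(1)$, refer to

$$
\varepsilon\to0,\qquad N\varepsilon\to\infty,\tag{2}
$$

at fixed $\beta,M,K,x_0,G$ and $N_I$. The first condition defines the Thomas-Fermi regime. The second only says that the medium is weakly interacting, since its Lieb-Liniger parameter is of order $(N\varepsilon)^{-2}$. For example, one may add atoms at fixed couplings and trap frequencies and rescale the barrier and displacement with the cloud, which gives $\varepsilon\propto N^{-2/3}$. Keeping the couplings and the cloud size fixed instead gives $\varepsilon\propto N^{-1/2}$.

## III. Many-body bound on the impurity-medium coupling

The effective potentials after and before the quench are

$$
V(x)=Kx^2+\beta\,(1-U(x))_+,\qquad V_*(x)=V(x)+K(2x_0x+x_0^2).\tag{3}
$$

They are familiar as approximations [7,9]. For statements about long times we need control in every state that the system can reach, including strongly entangled ones. The following tool provides it.

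**Lemma.** *In the limit (2) there is a number $\kappa\to0$ such that, for all $y$,*

$$
\pm\Big[\frac{\lambda}{N}\hat n(y)-(1-U(y))_+\Big]\le\kappa\,(H_B-E_B+1)\tag{4}
$$

*as quadratic forms.*

Thus the medium cannot alter the potential felt by the impurity by a finite amount unless it receives a diverging excitation energy. Asymptotics of the total energy do not suffice for Eq. (4), since the impurity carries only a fraction $1/N$ of it. The proof in Appendix A is therefore local.

We assume that $V_*$ has a unique global minimum $X_*$, and we write $E=V(X_*)$. Appendix B shows that $X_*$ is the initial position of each impurity and $E$ its energy after the quench.

## IV. Dynamical response regimes of a single impurity

We first state two results for general barriers.

**Theorem 1 (confinement).** *Let $N_I=1$. Suppose that $\{x:V(x)\le E\}$ is the union of two disjoint nonempty compact sets $\mathcal C\ni X_*$ and $\mathcal C'$. Define*

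$$
S=\min_{x\in\mathcal C,\;x'\in\mathcal C'}\Big|\int_x^{x'}\!\sqrt{2M(V-E)_+}\;\Big|>0.
$$

*Then for every $S'<S$ and every neighborhood $\mathcal N$ of $\mathcal C$, the exact dynamics satisfies, in the limit (2),*

$$
\inf_{0\le t\le e^{S'/\varepsilon}}{\rm Prob}_t(X\in\mathcal N)\to1.\tag{5}
$$

**Theorem 2 (converse).** *Let $N_I=1$ and let $G$ be even. Define $X_m=\max\{x:V(x)\le E\}$ and*

$$
S_{\rm tot}=\int_{-X_m}^{X_m}\!\sqrt{2M(V-E)_+}\;dx.
$$

*For every $S''>S_{\rm tot}$ there is a function $N_0(\varepsilon)$ such that, for $\varepsilon\to0$ with $N\ge N_0(\varepsilon)$ and $T=e^{S''/\varepsilon}$,*

$$
\frac1T\int_0^T{\rm Prob}_t(X>0)\,dt\to\frac12.\tag{6}
$$

The proofs are in Appendices B and C.

We now specialize to a double-well. Let $G$ be a convex, non-increasing function of $x^2$ that vanishes for $|x|\ge w$, with $0<G_0=G(0)\le1$. A Gaussian has this form up to its tails. We take the barrier narrow and the displaced trap on the outer flank of the cloud:

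$$
\frac{1+w}{2}<x_0\le1,\qquad w\le\frac{2x_0}{1+\sqrt{1+4x_0^2/G_0}}.\tag{7}
$$

Let the lifetime $t_*$ be the first time at which ${\rm Prob}_t(X>0)$ reaches $1/4$.

**Corollary (critical couplings).** *Define*

$$
\boxed{\;\beta_-=-\frac K2\left(\sqrt{1+\frac{4x_0^2}{G_0}}-1\right),\qquad \beta_+=K.\;}\tag{8}
$$

1. *Steady bound state. For $\beta<\beta_-$ the impurity remains in the left well, and $\liminf\varepsilon\ln t_*\ge S>0$, where $S$ is the action of the central barrier of $V$. For $N\ge N_0(\varepsilon)$ one has $\varepsilon\ln t_*\to S$.*
2. *Total reflection. For $\beta>\beta_+$ the impurity remains at the edge $x=-1$ of the cloud, and*
$$
\liminf\varepsilon\ln t_*\ge S\ge\sqrt{2M(\beta-K)}\int_w^1\sqrt{1-x^2}\,dx.\tag{9}
$$
3. *Transmission. For $\beta_-\le\beta\le\beta_+$ and $N\ge N_0(\varepsilon)$ one has $\limsup\varepsilon\ln t_*\le0$.*

In statements 1 and 3 the conclusions involving $N_0$ follow from Theorem 2, with $N_0$ chosen for $S''$ decreasing slowly to $S_{\rm tot}$. Appendix D gives the remaining steps.

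Statement 3 shows that Eq. (8) is the largest range of couplings for which exponentially long confinement holds throughout the limit (2). At fixed trap frequencies and couplings, the lifetime outside $[\beta_-,\beta_+]$ grows at least like $\exp({\rm const}\,N^{2/3})$. The value $\beta=K$ is where the curvature of the local-density potential changes sign [7,9]. The Corollary shows that it is a sharp threshold of the many-body dynamics.

The result for $\beta_+$ needs only the first condition in Eq. (7) and an even $G\ge0$ supported in $[-w,w]$. It therefore holds for any number of wells, in line with the persistence of total reflection in a triple-well [1]. Other displacements are covered by the two theorems. For instance, $x_0>1$ and $\beta\ge0$ give $X_*=-x_0$ and

$$
\beta_+=K\inf_{U(x)<1}\frac{x_0^2-x^2}{1-U(x)}.
$$

The Corollary also locates the tunneling regime. In the setting of Theorem 2 the bound state does tunnel, after a time $e^{(S+o(1))/\varepsilon}$. The two regimes then differ only in how this time compares with the observation time. For any subexponential observation time, the range of couplings in which tunneling can be seen shrinks to $\beta_-$, where $S$ vanishes.

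Next we resolve the interval $\beta_-<\beta<\beta_+$, where the impurity can cross the medium and lose energy. We use the golden rule for the emission of local Bogoliubov phonons [14,15]. We consider times of order one and keep $\sigma=m_Bg_{BB}R/\hbar^2=\lambda/(N\varepsilon^2)$ fixed. The Born parameter $g_{BI}/\hbar c$ is then of order $1/N\varepsilon$, the gradient corrections are small with $\varepsilon$, and only finitely many phonons are emitted. This is an asymptotic calculation rather than a proof.

Between emissions the impurity moves classically in $V$. At velocity $v$ and local sound speed $c=\sqrt{1-U}$ it emits at the rate (Appendix E)

$$
\Gamma=\frac{\sigma\beta^2c^2}{\sqrt{v^2-(1-M^{-2})c^2}}\quad\text{for }|v|>c,\qquad\Gamma=0\quad\text{otherwise}.\tag{10}
$$

This rate has three consequences.

(i) Friction does not shift $\beta_\pm$. Equation (10) gives $\Gamma/|v|\le M\sigma\beta^2$, and the cloud has length 2. The impurity therefore crosses without any emission with probability at least $\exp(-2M\sigma\beta^2)$.

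(ii) There is a third critical coupling. An impurity can emit at $x$ precisely when its energy exceeds

$$
L(x)=V(x)+\tfrac12Mc^2=Kx^2+(\beta+M/2)(1-U(x)).
$$

For $\beta\ge K(1-x_0)$ it starts at the edge, with $E=K$. On the flanks $w\le|x|<1$ its Mach number is then constant, $v^2/c^2=2(K-\beta)/M$. It equals one at

$$
\boxed{\;\beta_P=K-\frac M2,\;}\tag{11}
$$

which lies in this range of $\beta$ if $M\le2Kx_0$. Below $\beta_P$ the impurity is supersonic along the whole flank and is slowed there. This is the dissipative oscillation regime.

For $\beta_P<\beta<\beta_+$ the flanks are frictionless. Energy is lost only inside the barrier, where the sound speed is reduced, as it is near a repulsive defect [16]. Emission occurs there throughout this window if $G_0>M/(2K+M)$. A loss of $(K-\beta)(1-w^2)$, which vanishes at $\beta_+$, already confines the impurity to the central dip of $V$. We identify this window, of width $M/2$, with the pinning regime. Without the barrier, the motion in it would be undamped at this order.

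(iii) The residual oscillation is bounded. For $0\le\beta<K$ every orbit passes through $x=0$. While the energy exceeds $L(0)$ by a finite amount, each period gives a finite probability of a finite energy loss. The final amplitude $x_f$ therefore obeys

$$
(K-\beta)x_f^2+\beta\,[G_0-G(x_f)]\le\tfrac12M(1-G_0).
$$

Pinning at the center becomes complete when the barrier reaches the chemical potential.

Finally, we insert the parameters of Ref. [1]. With $\hbar=m_B=1$ they are $N=20$, $g_{BB}=0.5$, $\omega_B=0.15$, $\omega_I=0.2$, $M=133/87$, a barrier of area 2 and width 0.8, and a displacement of 8. The normalization $\frac43\mu R-2\simeq10$ gives $\mu\simeq0.97$ and $R\simeq9.3$. Hence $x_0\simeq0.86$, $K\simeq2.72$ and $G_0\simeq1.03$, which we round to 1. Equations (8) and (11) give critical values $g_{BI}\simeq-0.67$, $0.98$ and $1.36$.

| Regime | Present result | $g_{BI}$ shown in Ref. [1] |
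|---|---|---|
| Steady bound state | $g_{BI}<-0.67$ | $-0.9$ |
| Tunneling | just beyond $-0.67$ | $-0.7$ |
| Dissipative oscillation | $-0.67<g_{BI}<0.98$ | $-0.2,\ 0.3$ |
| Pinning | $0.98<g_{BI}<1.36$ | $1.0$ |
| Total reflection | $g_{BI}>1.36$ | $2.0$ |

All six couplings fall in the predicted regimes, with no fitted parameter. The agreement is only indicative, because $\varepsilon\simeq0.11$ and $N\varepsilon\simeq2.2$ are not deep in the limit (2).

## V. Dynamical response regimes of several impurities

Several impurities can exchange energy through the medium, so only their total energy restricts the motion. Let $W(\mathbf X)=\sum_a[V(X_a)-E]$, and give a path in $\mathbb R^{N_I}$ the Agmon length $\int\sqrt{2MW_+}\,|d\mathbf X|$ [17].

**Theorem 3.** *Let $N_I$ be arbitrary. Suppose that $\{W\le0\}$ is the union of two disjoint nonempty compact sets $\mathcal C\ni(X_*,\dots,X_*)$ and $\mathcal C'$, at Agmon distance $S$. Then Eq. (5) holds for $\mathbf X$, for every $S'<S$ and every neighborhood $\mathcal N$ of $\mathcal C$.*

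Consider the double-well of Sec. IV with $\beta>\beta_+$. Let $x_1$ be the first point to the right of $-1$ at which $V=E$. As long as all $X_a<x_1$, every term of $W$ is non-negative and vanishes only at $X_a=-1$. Hence we may take $\mathcal C=\{(-1,\dots,-1)\}$. Any path to $\mathcal C'$ must bring some coordinate to $x_1$, and until then its length is at least the one-particle action of that coordinate. Moving a single impurity attains this value. *Total reflection therefore sets in at $\beta_+$, with the same exponent $S$, for every $N_I$.*

For attraction, all impurities remain in the left well for exponentially long times if

$$
N_I\,(E-\min V)<V(0)-\min V,\tag{12}
$$

because no point of $\{W\le0\}$ then has a vanishing coordinate. Since $X_*$ minimizes $V_*$, we have $E-\min V\le2Kx_0^2$. The right-hand side of Eq. (12) grows linearly in $|\beta|$. A steady bound state thus exists for every $N_I$ at sufficiently strong attraction. We do not claim that Eq. (12) is necessary for $N_I>1$.

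## VI. Summary and Outlook

We have turned the numerical classification of Ref. [1] into an analytic response diagram. For the exact many-body dynamics in the weakly interacting Thomas-Fermi limit, the steady bound state and total reflection regimes begin at the couplings (8) and persist for exponentially long times. The reflection threshold holds for any number of wells and impurities. At the golden-rule level, Landau's criterion places the pinning window at $K-M/2<\beta<K$.

Several questions remain. Our theorems are asymptotic and give no error bars at $N=20$. The converse is proved for $N\ge N_0(\varepsilon)$, where friction is negligible. At finite friction, the sharpness of the thresholds rests on Eq. (10), and relaxation within a well may increase the lifetime further. A rigorous treatment of the pinning window and an extension to strongly interacting media would be natural next steps.

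## Appendix A: Proof of the bound on the coupling

We combine a cell decomposition [18] with inequalities obtained by inserting or removing one boson, the latter in the spirit of Ref. [19]. Throughout, $C$ denotes constants independent of $\varepsilon$ and $N$.

Fix $s\in\mathbb R$ and let $y$ vary arbitrarily along the limit. For $n\in\{N-1,N,N+1\}$ define

$$
Q_n=\sum_{j=1}^n\Big[\frac{p_j^2}{2}+U(x_j)+\frac sN\delta(x_j-y)\Big]+\frac\lambda N\sum_{i<j}\delta(x_i-x_j).
$$

Its ground state $\Phi_n$ is positive and symmetric. The energy $e_n$ is therefore also the lowest one on non-symmetric functions. In this state let

$$
\rho(x)=\frac{\langle\hat n(x)\rangle}{N},\qquad
\tau(x)=\frac1N\sum_j\langle\partial_j\Phi_n|\delta(x-x_j)|\partial_j\Phi_n\rangle,
$$

$$
\nu(x)=\frac1{N^2}\sum_{i\ne j}\langle\delta(x-x_i)\delta(x-x_j)\rangle.
$$

The Cauchy-Schwarz inequality gives $|\rho'|\le2\sqrt{\rho\tau}$. We will show that, for $n=N$,

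$$
\rho(y)-\rho_{\rm TF}(y)\to0.\tag{A1}
$$

This implies the Lemma. Using $\Phi_N$ as a trial state for $H_B$ gives $e_N\ge E_B+s\rho(y)$. Together with $Q_N\ge e_N$, this yields

$$
H_B-E_B+s\,[\hat n(y)/N-\rho_{\rm TF}(y)]\ge-o(1),\tag{A2}
$$

uniformly in $y$. Taking $s=\pm\lambda/\kappa$ and letting $\kappa\to0$ sufficiently slowly gives Eq. (4).

**Step 1: one cell.** Let $\eta=(N\varepsilon)^{-1/2}$ and let $I$ be an interval of length $a=\eta\varepsilon$, so that $Na=1/\eta$. For $x,x'\in I$ one has $|f(x')|\le|f(x)|+(a\int_I|f'|^2)^{1/2}$. Squaring and averaging over $x'$ gives

$$
|f(x)|^2\ge\frac{1-\eta}{a}\int_I|f|^2-\frac a\eta\int_I|f'|^2.
$$

Consider the part of configuration space in which $k$ given bosons lie in $I$. Apply this inequality to each ordered pair $(i,j)$ of them, in the variable $x_j$ and at $x=x_i$. The sum of the contact terms is then at least the integral over this part of

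$$
\frac{1-\eta}{a}\,k(k-1)|\Phi_n|^2-\frac a\eta\,(k-1)\sum_{x_j\in I}|\partial_j\Phi_n|^2.
$$

The contact terms are non-negative, so we may multiply this bound by $\min(1,2q/k)$, where $q=Nar$ and $r\ge0$ is arbitrary. We use $\min(k,2q)(k-1)\ge2qk-q^2-k$ and sum over all parts. For bounded $r$ this gives

$$
\int_I\nu\ge\int_I(2r\rho-r^2)-C\eta\int_I(\rho+\varepsilon^2\tau).\tag{A3}
$$

**Step 2: chemical potentials.** Sum Eq. (A3) over adjacent cells with $r=\min_I\rho_{\rm TF}$. Since $\rho_{\rm TF}$ is uniformly continuous,

$$
\int\nu\ge\int(2\rho_{\rm TF}\rho-\rho_{\rm TF}^2)-o(1)\Big(1+\int\varepsilon^2\tau\Big).\tag{A4}
$$

The point potential is negligible, because $\rho(y)/N\le\frac12\eta^2\int(\rho+\varepsilon^2\tau)$. Therefore

$$
\frac{e_n}{N}\ge\Big(\frac12-o(1)\Big)\int\varepsilon^2\tau+\int(U+\lambda\rho_{\rm TF})\rho-\frac\lambda2\int\rho_{\rm TF}^2-o(1).\tag{A5}
$$

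We have $U+\lambda\rho_{\rm TF}\ge1$, and smooth product states give a matching upper bound. Hence $e_n/N\to1-\frac\lambda2\int\rho_{\rm TF}^2$ and $\int\varepsilon^2\tau\to0$.

The same argument gives the Thomas-Fermi energy for $U+zf$, with $f$ continuous and compactly supported. That energy is differentiable at $z=0$ with derivative $\int f\rho_{\rm TF}$. The variational principle for both signs of $z$ then implies $\int f\rho\to\int f\rho_{\rm TF}$. In particular, Eq. (A4) gives $\int\nu\ge\int\rho_{\rm TF}^2-o(1)$.

In the state $\Phi_{N+1}$, bound the part of $Q_{N+1}$ that does not involve boson 1 from below by $e_N$. This gives

$$
e_{N+1}-e_N\ge\frac{N}{N+1}\Big[\frac{e_{N+1}}{N}+\frac\lambda2\int\nu\Big]\ge1-o(1).\tag{A6}
$$

Conversely, adding to $\Phi_n$ one particle in a normalized real orbital $f$ gives

$$
e_{n+1}-e_n\le\int\Big[\frac{\varepsilon^2}{2}f'^2+(U+\lambda\rho)f^2\Big]+\frac sNf(y)^2.\tag{A7}
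$$

For $n=N-1$ and a fixed smooth $f$ supported in $\{U<1\}$, we obtain $e_N-e_{N-1}\le1+o(1)$.

**Step 3: local averages.** From now on $n=N$. Fix $A\ge1$ and let $\ell=A\varepsilon$. Define $\zeta_A=e^{-|x-y|/2\ell}$ and $[f]_A=(2\ell)^{-1}\int\zeta_A^2f$. Abbreviate $\bar\rho=[\rho]_A$, $\bar\tau=[\varepsilon^2\tau]_A$ and $r_0=\rho_{\rm TF}(y)$. Integration by parts gives

$$
|\rho(y)-\bar\rho|\le\int\zeta_A^2\sqrt{\rho\tau}\le2A\sqrt{\bar\rho\,\bar\tau}.\tag{A8}
$$

Equations (A6) and (A7) with $f=\zeta_A/\sqrt{2\ell}$ give

$$
\lambda(\bar\rho-r_0)\ge-\frac1{8A^2}-o(1).\tag{A9}
$$

This uses $[U]_A=U(y)+o(1)$ when $U(y)<1$, and it is trivial when $r_0=0$.

For the opposite bound we use the ground-state identity

$$
\langle\zeta_A(x_1)\Phi_N|\,Q_N-e_N\,|\zeta_A(x_1)\Phi_N\rangle=\frac{\varepsilon^2}{2}\int\zeta_A'^2\rho.
$$

Bound the part of $Q_N$ without boson 1 from below by $e_{N-1}$, and use $|\partial_1(\zeta_A\Phi_N)|^2\ge\frac12\zeta_A^2|\partial_1\Phi_N|^2-\zeta_A'^2\Phi_N^2$. The result is

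$$
\frac{\bar\tau}{4}+\lambda[\nu]_A\le[(e_N-e_{N-1}-U)\rho]_A+\frac{\bar\rho}{4A^2}+\frac{|s|\,\rho(y)}{2\ell N}.
$$

The last term is $o(1)(\bar\rho+\bar\tau)$ by Eq. (A8). The first term on the right is at most $(\lambda r_0+o(1))\bar\rho+o(1)$. Indeed, $1-U\le\lambda\rho_{\rm TF}$, and the region $|x-y|>\sqrt\ell$ contributes at most $C\ell^{-1}e^{-1/\sqrt\ell}$.

The weight $\zeta_A^2$ varies by a factor $1+O(\eta)$ over a cell, so Eq. (A3) can be applied to $[\nu]_A$. For bounded $r\ge0$ we find

$$
\frac{\bar\tau}{4}+\lambda(2r\bar\rho-r^2)\le\Big(\lambda r_0+\frac1{4A^2}\Big)\bar\rho+o(1)(1+\bar\rho+\bar\tau).
$$

The choice $r=r_0+1/\lambda$ shows that $\bar\rho$ and $\bar\tau$ are eventually bounded by a constant independent of $A$. We may then choose $r=\bar\rho$, which gives

$$
\frac{\bar\tau}{4}+\lambda\bar\rho(\bar\rho-r_0)\le\frac{\bar\rho}{4A^2}+o(1).
$$

Combining this with Eq. (A9), we conclude that

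$$
|[\rho]_A-r_0|+[\varepsilon^2\tau]_A\le C/A^2+o(1).\tag{A10}
$$

**Step 4: the value at $y$.** Let $1\le B\le A$. Apply the first inequality of Eq. (A8) at scale $B$, and use $\zeta_B\le\zeta_A$ in the kinetic factor:

$$
|\rho(y)-[\rho]_B|\le2\sqrt{AB\,[\rho]_B\,[\varepsilon^2\tau]_A}\le C\sqrt{B/A}+o(1).
$$

Hence $\limsup|\rho(y)-r_0|\le C/B^2+C\sqrt{B/A}$. Sending first $A$ and then $B$ to infinity proves Eq. (A1). ∎

## Appendix B: Exponentially long confinement

We prove Theorem 3, which contains Theorem 1. The weighted estimate adapts the methods of Agmon [17] and their extension to spectral subspaces [20]. We absorb the factor $N_I|\beta|$ into $\kappa$ and shift $H$ by $-N_IE$. The Lemma then gives, for $\kappa\le1$,

$$
H\ge\sum_a\frac{P_a^2}{2M}+W-\kappa.\tag{B1}
$$

**Initial state.** Take as a trial state for $H_*$ the ground state of $H_B$ times Gaussians of width $\sqrt\varepsilon$ at $X_*$. By Eq. (4), the ground-state energy of $H_*$ is at most $N_IV_*(X_*)+o(1)$. Equation (4) also gives

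$$
H_*\ge(1-\kappa)(H_B-E_B)+\sum_aV_*(X_a)-\kappa.
$$

The energy thus converges to $N_IV_*(X_*)$. Since $V_*$ has a unique minimum and grows quadratically, we find in the state $\Psi_0$ that

$$
\langle H_B-E_B\rangle\to0,\qquad\langle(X_a-X_*)^2\rangle\to0.\tag{B2}
$$

The difference $H-H_*$ is linear in the $X_a$. Hence

$$
\|H\Psi_0\|\le2Kx_0\sum_a\|(X_a-X_*)\Psi_0\|+o(1)\to0.\tag{B3}
$$

For fixed $\theta>0$, let $\Pi$ be the spectral projector onto $H\le\theta$. By Eq. (B3), replacing $\Psi_0$ with $\Pi\Psi_0$ changes all probabilities by $o(1)$, uniformly in time.

**Decay under the barrier.** Let $d_{\mathcal C}$ and $d_{\mathcal C'}$ be the Agmon distances to the two sets, and let $d$ be their minimum. They satisfy $|\nabla d|^2\le2MW_+$ almost everywhere. For small $\alpha>0$ define

$$
\varphi=\min\{(1-\alpha)(d-\alpha)_+,\,S\},\qquad Y=(4\theta-W)_+,
$$

where $\theta$ is so small that $\alpha W\ge4\theta$ on $\{d\ge\alpha\}$. Then $\varphi Y=0$, and $W+Y-|\nabla\varphi|^2/2M\ge4\theta$ everywhere.

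Put $\tilde H=H+Y$. For $\kappa\le2\theta$, Eq. (B1) gives

$$
{\rm Re}\,\langle f|e^{\varphi/\varepsilon}\tilde He^{-\varphi/\varepsilon}f\rangle=\Big\langle f\Big|\tilde H-\frac{|\nabla\varphi|^2}{2M}\Big|f\Big\rangle\ge2\theta\|f\|^2.
$$

Consequently $\|e^{\varphi/\varepsilon}e^{-u\tilde H}e^{-\varphi/\varepsilon}\|\le e^{-2\theta u}$ for $u\ge0$, while $\|e^{uH}\Pi\|\le e^{\theta u}$. Differentiating $e^{-u\tilde H}e^{uH}\Pi$ in $u$ yields

$$
\Pi=\int_0^\infty e^{-u\tilde H}\,Y\,e^{uH}\,\Pi\,du.
$$

Since $\varphi Y=0$, we obtain

$$
\|e^{\varphi/\varepsilon}\Pi\|\le\|Y\|_\infty/\theta.\tag{B4}
$$

This bound does not depend on the number of many-body states in the range of $\Pi$.

Let $\psi$ be in that range with $\|\psi\|\le1$, and put $f=e^{\varphi/\varepsilon}\psi$. The vector $H\psi$ is in the same range and has bounded norm. Therefore

$$
\Big\langle f\Big|H-\frac{|\nabla\varphi|^2}{2M}\Big|f\Big\rangle={\rm Re}\,\langle f|e^{\varphi/\varepsilon}H\psi\rangle\le C.
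$$

Together with Eq. (B1), this gives $\|P_af\|\le C$.

**Leakage.** Let $\chi$ be the continuous function of $d_{\mathcal C}$ that equals 0 below $S/2-\alpha$, equals 1 above $S/2$, and is linear in between. Where $\nabla\chi\ne0$ we have $d\ge S/2-\alpha$. Hence $2\varphi\ge S_\alpha:=(1-\alpha)(S-4\alpha)$ there.

Only the impurity kinetic energy fails to commute with $\chi$. For $\psi=e^{-iHt/\varepsilon}\Pi\Psi_0$ we thus have

$$
\Big|\frac{d\langle\chi\rangle}{dt}\Big|=\frac1M\Big|\sum_a{\rm Re}\,\langle f|e^{-2\varphi/\varepsilon}(\partial_a\chi)P_af\rangle\Big|\le Ce^{-S_\alpha/\varepsilon}.
$$

Initially $\langle\chi\rangle=o(1)$ by Eq. (B2). Choosing $\alpha$ with $S_\alpha>S'$, we obtain $\langle\chi\rangle=o(1)$ for all $t\le e^{S'/\varepsilon}$.

For $\alpha<S/6$ this excludes the region $d_{\mathcal C'}<3\alpha$, on which $\chi=1$. Equation (B4) excludes the region $d\ge3\alpha$. The remaining region $d_{\mathcal C}<3\alpha$ lies in $\mathcal N$ for small $\alpha$. ∎

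## Appendix C: Upper bound on the lifetime

We prove Theorem 2, with $H$ as in Eq. (1).

**Reduction to one particle.** First let $N\to\infty$ at fixed $\varepsilon$. Let $\rho_{\rm GP}$ be the normalized Gross-Pitaevskii ground-state density. It is even, and $\sqrt{\rho_{\rm GP}}$ is the nondegenerate ground state of $h_{\rm GP}=p^2/2+U+\lambda\rho_{\rm GP}$, with eigenvalue $\mu_{\rm GP}$.

Since $\eta\to0$, Eq. (A5) holds with $\rho_{\rm GP}$ in place of $\rho_{\rm TF}$. The product state gives $e_N/N\le\mu_{\rm GP}-\frac\lambda2\int\rho_{\rm GP}^2+o(1)$. Thus $\int\tau$ is bounded and $\langle h_{\rm GP}\rangle\to\mu_{\rm GP}$ in the state $\Phi_N$. The gap of $h_{\rm GP}$ then forces $\rho\to\rho_{\rm GP}$ in $L^1$. The convergence is uniform, because $|\sqrt{\rho(x)}-\sqrt{\rho(x')}|^2\le|x-x'|\int\tau$.

As in Eq. (A2), it follows that

$$
\pm(H-H_0)\le\kappa_N(H_0+C),\qquad\kappa_N\to0,
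$$

where

$$
H_0=H_B-E_B+h,\qquad h=\frac{P^2}{2M}+V_\varepsilon,\qquad V_\varepsilon=Kx^2+\beta\lambda\rho_{\rm GP}.
$$

The difference of the resolvents of $H$ and $H_0$ therefore vanishes in norm. By polynomial approximation, so does $F(H)-F(H_0)$ for continuous, compactly supported $F$. This holds uniformly for the family $F(z)e^{-izt/\varepsilon}$ with $0\le t\le T$.

Choose $N_0(\varepsilon)\ge\varepsilon^{-2}$ so large that these errors vanish as $\varepsilon\to0$. Equation (A1) with $s=0$ then shows that $V_\varepsilon\to V$ uniformly. By Eq. (B3), we may replace $H$ with $H_0$ up to time $T$. By Eqs. (B2) and (B3), we may also project $\Psi_0$ onto $|h-E|\le\theta$ for any fixed $\theta>0$. The reduced state of the impurity then evolves with $h$ alone.

**Level spacing.** We use a Wronskian argument as in Ref. [21]. Let $u$ be a normalized real eigenfunction of $h$ with eigenvalue $e\in[E-\theta,E+\theta]$. It satisfies $\varepsilon^2u''=qu$ with $q=2M(V_\varepsilon-e)$.

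Fix $\alpha>0$. For small $\theta$ and $\varepsilon$, divide $[0,X_m+\alpha]$ into finitely many fixed intervals on which $|q-q_j|\le\alpha^2$, where $q_j$ is a value of $2M(V-E)$ on the interval. Put $k_j^2=|q_j|+\alpha^2$ and $z=k_j^2u^2+\varepsilon^2u'^2$. Then $z'=2uu'(k_j^2+q)$, which implies

$$
|z'|\le\frac2\varepsilon\Big(\sqrt{(q_j)_+}+\alpha\Big)z.
$$

Beyond $X_m+\alpha$ the function $q$ has a positive lower bound, so $u$ decays exponentially there. Normalization and parity therefore require

$$
u(0)^2+\varepsilon^2u'(0)^2\ge c_\alpha\,e^{-(S_{\rm tot}+C\alpha)/\varepsilon}.
$$

For an even eigenfunction $u$ and an odd one $v$ in this energy window,

$$
(e_v-e_u)\int_0^\infty uv\,dx=\frac{\varepsilon^2}{2M}\,u(0)\,v'(0).
$$

Hence $|e_v-e_u|\ge c'_\alpha\,\varepsilon\,e^{-(S_{\rm tot}+C\alpha)/\varepsilon}$.

The operator ${\rm sgn}\,X$ connects only even with odd states. Each such pair contributes at most $2\varepsilon/(T|e_v-e_u|)$ to its time average. Comparison with a harmonic oscillator shows that the window contains $O(1/\varepsilon)$ levels. For $C\alpha<S''-S_{\rm tot}$ the time average of $\langle{\rm sgn}\,X\rangle$ thus vanishes, which is Eq. (6). ∎

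## Appendix D: Critical couplings of the double-well

Convexity in $x^2$ and $G_0\le1$ give $U\le1$ on $[-1,1]$. On this interval

$$
V=\beta+(K-\beta)x^2-\beta G,
$$

while $V=Kx^2$ outside it.

**Repulsion.** Let $\beta\ge0$. For $x\ge-w$, Eq. (7) gives $V_*(x)\ge K(x_0-w)^2>V_*(-1)$. For $x<-1$ the function $V_*$ decreases with $x$, and on $[-1,-w]$ it is a polynomial of degree at most two. The unique minimum is therefore

$$
X_*=-\frac{Kx_0}{K-\beta}\quad\text{for }\beta<K(1-x_0),\qquad X_*=-1\quad\text{otherwise}.
$$

For $\beta\le K$ we have $\{V\le E\}=[X_*,-X_*]$, so $S_{\rm tot}=0$. For $\beta>K$ we have $V-E=(\beta-K)(1-x^2)>0$ on $w\le|x|<1$. Theorem 1 then applies with $\mathcal C=\{-1\}$ and gives Eq. (9).

This argument uses only the form of $V$ on the flanks and the bounds $Kx^2\le V\le\beta+(K-\beta)x^2$ inside the barrier. It is valid for any even $G\ge0$ supported in $[-w,w]$.

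**Attraction.** Let $b=-\beta>0$. The minimum of $V_*$ is negative and lies in $[-x_0,0]$. There $V_*$ is strictly convex as a function of $x^2$, so $X_*$ is unique. It equals $-Kx_0/(K+b)$ as long as this point lies outside the barrier. By Eq. (7), this is the case for $b\le|\beta_-|$.

On $[-1,1]$ the function $V$ is convex in $x^2$, and outside it is non-negative and increasing in $|x|$. The set $\{V\le E\}$ is therefore a single interval if $V(0)\le E$, in which case $S_{\rm tot}=0$. Otherwise it consists of two mirror intervals, and $S_{\rm tot}=S$. The second case occurs when

$$
b\,[U(0)-U(X_*)]>KX_*^2.\tag{D1}
$$

For $G(X_*)=0$ this reads $b(K+b)G_0>K^2x_0^2$. It fails for $b\le|\beta_-|$ and becomes an equality at $b=|\beta_-|$.

Finally, $X_*$ minimizes $K(x+x_0)^2+bU(x)$. Comparing the minimizers at two values of $b$ shows that $U(X_*)$ cannot increase with $b$ and that $(X_*+x_0)^2$ cannot decrease. So $|X_*|$ cannot increase either, and Eq. (D1) holds for all $b>|\beta_-|$. ∎

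## Appendix E: Phonon emission rate

A local Bogoliubov phonon of momentum $k>0$ has energy $ku$, with $u=\sqrt{c^2+k^2/4}$. Its structure factor is $k/2u$. The coupling is $\beta\lambda/N$ and the density is $Nc^2/\lambda$. For $v>0$ the golden rule gives

$$
\Gamma=\sigma\beta^2c^2\int_0^\infty dk\,\frac{k}{2u}\,\delta\Big(vk-\frac{k^2}{2M}-ku\Big).
$$

The resonance condition $v=u+k/2M$ has one solution if $v>c$ and none otherwise. At that solution, the derivative of the argument has modulus $k(1/2M+k/4u)$. Hence $\Gamma=\sigma\beta^2c^2/D$, with $D=u/M+k/2$.

Using $k^2/4=u^2-c^2$, we find $D^2=v^2-(1-M^{-2})c^2$, which is Eq. (10). The inequalities $D\ge c/M$ and $v>c$ give the bound $\Gamma/v\le M\sigma\beta^2$ used in Sec. IV. For $M\to\infty$ the force $k\Gamma$ reduces to the velocity-independent drag of Ref. [14].
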